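# A sharp delay threshold for iterative bidding in power networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stegink, Cherukuri, De Persis, van der Schaft and Cortés proved that their iterative bidding mechanism, coupled to the swing equations, is locally asymptotically stable if bidding and clearing are fast enough. We determine exactly, and in closed form, how old the generator setpoints may be if stability is to hold on every network. For the clearing interval we obtain a bound within a factor 4/π of the best possible. On the authors' benchmark, the certified interval rises from less than 2.5·10⁻¹⁰ s to tens of milliseconds. The result allows non-quadratic costs, generator limits, asynchronous clearing and time-varying delays. It also gives exponential convergence from an explicit region.

## 1. The model

Consider a connected network with $n\ge2$ buses and incidence matrix $D$. The line weights $\Gamma=\mathrm{diag}(\gamma_e)$, inertias $M=\mathrm{diag}(M_i)$ and dampings $A=\mathrm{diag}(a_i)$ are positive. With generation $U(t)$ and constant load $P_d$,

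$$\dot\delta=\omega,\qquad M\dot\omega=-D\Gamma\sin\eta-A\omega+U(t)-P_d,\qquad \eta=D^T\delta. \tag{1}$$

**Dispatch.** Generator $i$ has a cost $C_i\in C^2(\mathbb R)$ with $0<\underline q_i\le C_i''\le q_i$. Generation is confined to a closed box $\mathcal P$, possibly all of $\mathbb R^n$. Let $\bar P$ minimize $C(P)=\sum_i C_i(P_i)$ over $P\in\mathcal P$ with $\mathbf 1\cdot P=\mathbf 1\cdot P_d$; we assume this is feasible. Put $\bar b=\nabla C(\bar P)$ and let $\bar\lambda$ be a Lagrange multiplier, so that

$$R(P):=(\bar b-\bar\lambda\mathbf 1)\cdot(P-\bar P)\ge0\quad\text{on }\mathcal P .$$

As in [1], we assume $D\Gamma\sin\bar\eta=\bar P-P_d$ for some $\bar\eta=D^T\bar\delta$ with all $|\bar\eta_e|<\pi/2$. The *equilibrium* is $(\eta,\omega,b,P,\lambda)=(\bar\eta,0,\bar b,\bar P,\bar\lambda)$.

**Bidding.** The bidding instants are $0=t_0<t_1<\cdots\to\infty$, with $h_k=t_{k+1}-t_k\le h$. The gains $B=\mathrm{diag}(B_i)$, $T=\mathrm{diag}(T_i)$, $\rho,\tau,\sigma$ are positive. Starting from $P^0\in\mathcal P$, and with $y^k=\mathbf 1\cdot(P^k-P_d)$,

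$$\begin{aligned}
b^{k+1}&=b^k+h_kB^{-1}\big(P^k-(\nabla C)^{-1}(b^k)\big),\\
P^{k+1}&=\mathrm{proj}_{\mathcal P}\big[P^k+h_kT^{-1}\big((\lambda^k-\rho y^k)\mathbf 1-b^k-\sigma^2w^k\big)\big],\\
\lambda^{k+1}&=\lambda^k-h_ky^k/\tau .
\end{aligned}\tag{2}$$

We treat two frequency measurements, distinguished by a flag $\iota$:

- *point* measurement ($\iota=1$): $w^k=\omega(t_k)$;
- *averaged* measurement ($\iota=0$): $w^k=(\delta(t_{k+1})-\delta(t_k))/h_k$.

**Clearing.** Bus $i$ has its own clearing instants. They are bidding instants, include $0$, and have gaps at most $H_i$. Let $c_i(t)$ be the last one not after $t$, with $c_i(t)=0$ for $t<0$. Setpoints arrive with latency at most $\Delta_i$. Precisely, $U_i$ is piecewise constant and

$$U_i(t)=P_i^j\quad\text{for some } j=j_i(t)\text{ with } c_i(t-\Delta_i)\le t_j\le t. \tag{3}$$

We call $t-t_j$ the *age* of the setpoint.

The system of [1] is the case of quadratic costs, $\mathcal P=\mathbb R^n$, point measurement, common clearing instants and no latency. There $\bar b=\bar\lambda\mathbf 1$ is the unique efficient Nash equilibrium of the bidding game [1, Prop. III.1].

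## 2. Previous results and the new threshold

To my knowledge, the best previous result for this hybrid mechanism is [1, Thm. V.1]. It gives local asymptotic stability when the inter-event times are bounded away from zero and bounded above by

$$\begin{aligned}
\bar\xi&=\frac1{L_f+L_g}\log\Big(1+\frac{\alpha'(L_f+L_g)}{L(L_WL_h+\alpha')}\Big),\\
\bar\zeta&=\frac1{L_f}\log\Big(1+\frac{L_f(\alpha-\alpha')}{L_g(LL_W+\alpha)+(\alpha-\alpha')(L_f+L_g)}\Big).
\end{aligned}\tag{4}$$

Here $\alpha$ is the decay constant of a Lyapunov function $W_\epsilon$, and $0<\alpha'<\alpha$. The numbers $L_W,L_f,L_g,L_h$ are Lipschitz constants of $\nabla W_\epsilon$ and of the network, market and actuation vector fields, and $L=L_f+L_g+L_h$.

Related work treats other settings:

- General costs and nonnegativity constraints are handled for continuous-time bidding in [2]. The convergence results for the later market designs [3, 4] are also in continuous time.
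- Delays between controllers are handled by network-wide matrix inequalities for averaging control in [5], and by redesigning a continuous-time primal-dual controller in [6].
- Upper limits on clearing time and delay were found for a different market model in [7].

Fix $r,q,T_0,\varrho>0$. Let $\mathcal C$ be the class of all systems of Section 1 with

$$\sigma^2/a_i\le r,\qquad q_i\le q,\qquad T_i\ge T_0,\qquad \rho\tau\ge\varrho .$$

The graph, line weights, inertias and bidding gains $B_i$ are arbitrary. Put

$$d_0=\frac{2T_0}{r+\sqrt{r(r+q)}},\qquad \mu_0=d_0\sqrt{\frac r{r+q}},\qquad
d^*=\begin{cases}d_0,&\varrho\ge\mu_0,\\ \sqrt{(4T_0\varrho-q\varrho^2)/r}-\varrho,&\varrho<\mu_0.\end{cases}$$

**Theorem 1.** Let $H>0$ and $\Delta\ge0$, and use either measurement.

1. If $\Delta+\frac2\pi H<d^*$, then every system in $\mathcal C$ satisfies the hypotheses of Theorem 2 below for all sufficiently small $h$, with $H_i=H$ and $\Delta_i=\Delta$. In particular, it is stable and convergent for every schedule with these bounds.
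2. If $\Delta+\frac12H>d^*$, then on every connected weighted graph there is a system in $\mathcal C$, with quadratic costs and no limits, that has the following property. With clearing period $H$, constant latency $\Delta$ and bidding step $H/N$, its equilibrium is unstable for all large $N$.

This has three consequences.

- **The threshold on setpoint age is exactly $d^*$.** Ages at most $d<d^*$ satisfy (3) with $\Delta_i=d$ and $H_i=h$, so part 1 applies for small $h$. For $d>d^*$, apply part 2 with $d^*<\Delta<d$ and $H=d-\Delta$.
- **Without latency, the best clearing bound valid on $\mathcal C$ lies in $[\frac\pi2d^*,\,2d^*]$.**
- **Any clearing interval is admissible if $\sigma$ is small enough**, since $d^*\to\infty$ as $r\to0$. The bounds (4) stay below $1/L_f$ for every choice of gains.

## 3. An explicit criterion

Let $\kappa=\sum_i1/T_i$ and $\Lambda=\lambda_{\max}(M^{-1}D\Gamma D^T)$. Define

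$$d_i=\Delta_i+\tfrac2\pi H_i,\qquad \chi_i=\frac{3\iota\sigma^2h}{M_i},\qquad \varepsilon_i=2h+2\chi_iB_i,$$

$$\hat a_i=a_i-\iota h\Lambda M_i,\qquad \hat r_i=\frac{\sigma^2}{\hat a_i}+4\chi_i,\qquad \hat q_i=\frac{q_i}{1-\chi_i/\underline q_i}.$$

The criterion asks for a number $\mu$ such that, for all $i$,

$$h\le\mu<\rho\tau-h,\qquad h\le\underline q_iB_i,\qquad \hat a_i>0,\qquad \chi_i<\underline q_i,\qquad \iota h^2\Lambda<1, \tag{5}$$

$$\hat r_i(d_i+\mu)^2+\hat q_i(\mu+3\varepsilon_i)^2<4m_i,\qquad m_i:=T_i\big(\mu-\tfrac h2-\mu\rho\kappa h\big). \tag{6}$$

Neither condition involves the equilibrium. For averaged measurement they do not involve the lines or inertias either, and (6) reads

$$\frac{\sigma^2}{a_i}(d_i+\mu)^2+q_i(\mu+6h)^2<4T_i\big(\mu-\tfrac h2-\mu\rho\kappa h\big).$$

Write $p=P-\bar P$, $\beta=b-\bar b$, $\ell=\lambda-\bar\lambda$ and $u=U-\bar P$, so that $y=\mathbf 1\cdot p$. Write $|x|_T^2=x\cdot Tx$, and similarly for other matrices. Put

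$$\psi_i(\beta_i)=(C_i')^{-1}(\bar b_i+\beta_i)-\bar P_i,\qquad \Psi_i(\beta_i)=\int_0^{\beta_i}\psi_i .$$

Then $\psi_i(0)=0$ and $1/q_i\le\psi_i'\le1/\underline q_i$. With $F=D\Gamma(\sin\eta-\sin\bar\eta)$, define

$$\begin{aligned}
E&=\tfrac12|\omega|_M^2+\sum_e\gamma_e\int_{\bar\eta_e}^{\eta_e}(\sin x-\sin\bar\eta_e)\,dx,\qquad G=\omega\cdot F+\tfrac12|\omega|_A^2,\\
S_m&=\big(\tfrac12|p|_T^2+\mu R\big)+\big(\tfrac12\tau\ell^2-\mu y\ell+\tfrac12\mu\rho y^2\big)+\sum_i\big(\tfrac12B_i\beta_i^2+\varepsilon_i(\Psi_i-p_i\beta_i)\big),\\
S&=\sigma^2(E+\iota hG)+S_m .
\end{aligned}$$

Finally, let $\mathcal O=\{\eta:|\eta_e+\bar\eta_e|<\pi\text{ for all }e\}$ and

$$E_*=\min_e\gamma_e\big(2\cos\bar\eta_e-(\pi-2|\bar\eta_e|)\sin|\bar\eta_e|\big)>0 .$$

**Theorem 2.** Assume (5) and (6). Then the equilibrium is Lyapunov stable, uniformly over all schedules. Suppose moreover that $\eta(0)\in\mathcal O$ and

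$$S(0)\le S_0<\sigma^2(1-\iota h\sqrt\Lambda)E_* .$$

**(a)** We have $\omega\to0$, $\eta\to\bar\eta$, $b^k\to\bar b$ and $P^k\to\bar P$.

**(b)** If some $\bar P_j$ lies strictly between its limits, then $\lambda^k\to\bar\lambda$ and the whole state converges exponentially in $t$.

**(c)** If $\mathcal P=\mathbb R^n$, the deviation $x$ from equilibrium, with the market variables interpolated linearly, satisfies $|x(t)|\le Ke^{-ct}|x(0)|$. Given $S_0$, the constants $K,c>0$ do not depend on the schedule or the initial state.

The proof uses several known devices. Cross terms like those in $S_m$ appear in [1]. Testing against $p+\mu\dot p$ is Popov's multiplier. The constant $2/\pi$ for a sample-and-hold error is from [8, 9], and the set $\mathcal O$ is used in [10].

## 4. Proof of Theorem 2

### Step 1. Positivity

From (6), $12q_i\mu\varepsilon_i\le q_i(\mu+3\varepsilon_i)^2<4T_i\mu$, so $q_i\varepsilon_i<T_i$. Since $\Psi_i\ge\beta_i^2/(2q_i)$, the expression

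$$\tfrac12T_ip_i^2+\tfrac12B_i\beta_i^2+\varepsilon_i(\Psi_i-p_i\beta_i)$$

dominates a positive definite quadratic form. The form in $(y,\ell)$ is positive definite because $\mu<\rho\tau$. Hence $S_m\ge c(|p|^2+|\beta|^2+\ell^2)$ for $P\in\mathcal P$, with $c>0$.

Let $\eta\in\overline{\mathcal O}$ and $\phi_e(x)=\sin x-\sin\bar\eta_e$. For $|x+\bar\eta_e|<\pi$, the function $\phi_e$ has the sign of $x-\bar\eta_e$. So each integral in $E$ is nonnegative. Evaluating it at $\eta_e=\pm\pi-\bar\eta_e$ shows that $E\ge E_*$ on $\partial\mathcal O$.

Since $|\phi_e'|\le1$, we also have $\phi_e(\eta_e)^2\le2\int_{\bar\eta_e}^{\eta_e}\phi_e$. Thus $|F|_{M^{-1}}^2\le\Lambda(2E-|\omega|_M^2)$, and so $|\omega\cdot F|\le\sqrt\Lambda E$. Consequently

$$E+\iota hG\ge(1-\iota h\sqrt\Lambda)E\quad\text{for }\eta\in\overline{\mathcal O}. \tag{7}$$

### Step 2. One market step

Write $[X]=(X^{k+1}-X^k)/h_k$ and omit the superscript $k$. Put

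$$v=[p],\qquad g=[\beta],\qquad z=p+\mu v,\qquad f=(\ell-\rho y)\mathbf 1-\beta-\sigma^2w .$$

*Setpoints.* The projection acts coordinatewise, so

$$(Tv-f+\bar b-\bar\lambda\mathbf 1)\cdot(P^{k+1}-P')\le0\quad\text{for all }P'\in\mathcal P .$$

Add the inequality for $P'=\bar P$ to $(\mu-h_k)/h_k\ge0$ times the one for $P'=P^k$. The second factor becomes $p^{k+1}+(\mu-h_k)v=z$. Now use $Tv\cdot p=[\frac12|p|_T^2]-\frac{h_k}2|v|_T^2$ and $(\bar b-\bar\lambda\mathbf 1)\cdot z=R+\mu[R]$. Since $R\ge0$,

$$\big[\tfrac12|p|_T^2+\mu R\big]\le f\cdot z-(\mu-\tfrac h2)|v|_T^2. \tag{8}$$

*Price.* Since $[\ell]=-y/\tau$ and $\mathbf 1\cdot z=y+\mu[y]$, expansion gives

$$\begin{aligned}
\big[\tfrac12\tau\ell^2-\mu y\ell+\tfrac12\mu\rho y^2\big]
={}&-(\ell-\rho y)\,\mathbf 1\cdot z-\Big(\rho-\frac{\mu+h_k/2}\tau\Big)y^2\\
&+\frac{\mu h_k}\tau y[y]+\frac{\mu\rho h_k}2[y]^2 .
\end{aligned}$$

As $\mu\le\rho\tau$, we have $\frac\mu\tau y[y]\le\frac{y^2}{2\tau}+\frac{\mu\rho}2[y]^2$. Also $[y]^2\le\kappa|v|_T^2$ and $\mu+h<\rho\tau$. Therefore

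$$\big[\tfrac12\tau\ell^2-\mu y\ell+\tfrac12\mu\rho y^2\big]\le-(\ell-\rho y)\,\mathbf 1\cdot z+\mu\rho\kappa h|v|_T^2. \tag{9}$$

*Bids.* Fix a bus and omit its index. We have $Bg=p-\psi$ and $h\le\underline qB$, so

$$[\tfrac12B\beta^2]\le\beta(p-\psi)+\tfrac h2Bg^2,\qquad [\Psi]\le\psi g+\tfrac12Bg^2,\qquad [p\beta]=v\beta+pg+h_kvg .$$

In particular $[\Psi-p\beta]\le-\frac12Bg^2-v\beta+h|vg|$. Moreover,

$$\varepsilon h|vg|\le\tfrac h4Bg^2+\frac{\varepsilon^2h}Bv^2\le\tfrac h4Bg^2+q\varepsilon^2v^2 .$$

With $\varepsilon=2h+2\chi B$, these give

$$\big[\tfrac12B\beta^2+\varepsilon(\Psi-p\beta)\big]\le\beta p-\beta\psi-\varepsilon\beta v+q\varepsilon^2v^2-\big(\tfrac h4B+\chi B^2\big)g^2. \tag{10}$$

Adding (8), (9) and (10) for all buses yields

$$[S_m]\le-\sigma^2w\cdot z-\sum_i\Big(\beta_i\psi_i+(\mu+\varepsilon_i)\beta_iv_i+(m_i-q_i\varepsilon_i^2)v_i^2+\big(\tfrac h4B_i+\chi_iB_i^2\big)g_i^2\Big). \tag{11}$$

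### Step 3. The effect of old setpoints

Regard $p,\beta,\ell,y,\psi,v,g,w,z$ as constant on each $[t_k,t_{k+1})$, and set $v=0$ for negative times. Let $\tilde p$ be the linear interpolation of the $p^k$, so that $\dot{\tilde p}=v$.

Fix bidding instants $s<t$ and put $\Theta=\max_i(\Delta_i+H_i)$. Let $\|\cdot\|$ denote the norm of $L^2[s,t]$, and let $V_i=\|v_i\|_{L^2[s-\Theta,t]}$. We claim that

$$\|u_i-\tilde p_i\|\le d_iV_i .$$

Let $\Phi$ be a primitive of $|v_i|\mathbf 1_{[s-\Theta,t]}$. By (3), for $t'\in[s,t)$,

$$|u_i(t')-\tilde p_i(t')|\le\big(\Phi(t')-\Phi(t'-\Delta_i)\big)+(\Phi-\Phi\circ c_i)(t'-\Delta_i).$$

The first term is the convolution of $\Phi'$ with $\mathbf 1_{[0,\Delta_i]}$, so its norm is at most $\Delta_iV_i$. The function $\Phi-\Phi\circ c_i$ vanishes for negative times and at the left end of each clearing interval. Wirtinger's inequality states that $\int_0^H\phi^2\le(2H/\pi)^2\int_0^H\dot\phi^2$ when $\phi(0)=0$. Applied on each clearing interval, it bounds the norm of the second term by $\frac2\pi H_iV_i$. This proves the claim.

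On the $k$th step, $\tilde p(t')=p+(t'-t_k)v$ with $0\le t'-t_k\le\mu$. Also $p=\psi+Bg$. Hence

$$\|u_i-z_i\|\le(d_i+\mu)V_i,\qquad \max(\|u_i\|,\|z_i\|)\le\|\psi_i\|+B_i\|g_i\|+(d_i+\mu)V_i. \tag{12}$$

### Step 4. The measurement error

We claim that

$$\begin{aligned}
\sigma^2\int_s^t(\omega-w)\cdot z+\iota\sigma^2h\,G\Big|_s^t
\le{}&\iota\sigma^2h\Lambda\|\omega\|_M^2\\
&+\sum_i\chi_i\big(\|\psi_i\|^2+B_i^2\|g_i\|^2+(d_i+\mu)^2V_i^2\big).
\end{aligned}\tag{13}$$

If $\iota=0$, both sides vanish, because on each step $z$ is constant and $w$ is the mean of $\omega$.

If $\iota=1$, then $\|\omega-w\|_M\le h\|\dot\omega\|_M$. So the integral is at most $\frac h2(\|\dot\omega\|_M^2+\|z\|_{M^{-1}}^2)$. Multiply $M\dot\omega=u-A\omega-F$ by $\dot\omega$ to obtain

$$|\dot\omega|_M^2=\dot\omega\cdot u-\dot G+\omega\cdot\dot F\le\tfrac12|\dot\omega|_M^2+\tfrac12|u|_{M^{-1}}^2-\dot G+\Lambda|\omega|_M^2 .$$

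Thus

$$\int_s^t(\omega-w)\cdot z+hG\Big|_s^t\le h\Lambda\|\omega\|_M^2+\tfrac h2\big(\|u\|_{M^{-1}}^2+\|z\|_{M^{-1}}^2\big).$$

Now (13) follows from (12) and $(x_1+x_2+x_3)^2\le3(x_1^2+x_2^2+x_3^2)$.

### Step 5. Dissipation and invariance

Along (1), $\dot E=-|\omega|_A^2+\omega\cdot u$. Integrate $\sigma^2\dot E$ and (11) over $[s,t]$, and split

$$\omega\cdot u-w\cdot z=\omega\cdot(u-z)+(\omega-w)\cdot z .$$

Apply (12), (13), Cauchy–Schwarz, and the inequality $\beta_i\psi_i-\chi_i\psi_i^2\ge\beta_i^2/\hat q_i$. The result is

$$S(t)+\sum_i\Big(Q_i(\|\omega_i\|,\|\beta_i\|,V_i)+\tfrac h4B_i\|g_i\|^2\Big)\le S(s)+\sum_im_i\int_{s-\Theta}^sv_i^2=:Y(s), \tag{14}$$

where

$$\begin{aligned}
Q_i(x_1,x_2,x_3)={}&\sigma^2\hat a_ix_1^2-\sigma^2(d_i+\mu)x_1x_3+\frac{x_2^2}{\hat q_i}-(\mu+\varepsilon_i)x_2x_3\\
&+\big(m_i-q_i\varepsilon_i^2-\chi_i(d_i+\mu)^2\big)x_3^2 .
\end{aligned}$$

After completing the squares in $x_1$ and $x_2$, the coefficient of $x_3^2$ is

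$$m_i-\tfrac14\hat r_i(d_i+\mu)^2-\tfrac14\hat q_i(\mu+\varepsilon_i)^2-q_i\varepsilon_i^2 .$$

This is positive by (6), since $q_i\le\hat q_i$ and $(\mu+\varepsilon_i)^2+4\varepsilon_i^2\le(\mu+3\varepsilon_i)^2$. So each $Q_i$ is positive definite. No restriction on the angles was used in deriving (14).

Taking $s=0$ gives $S(t)\le Y(0)=S(0)$ at every bidding instant. If instead $t\in(t_k,t_{k+1})$, shorten the $k$th step so that it ends at $t$. This leaves the network trajectory on $[0,t]$ unchanged, and Steps 2–4 still apply. As $S_m\ge0$, we obtain

$$\sigma^2(E+\iota hG)(t)\le S(0)\quad\text{for every }t\ge0 .$$

By (7) and the bound $E\ge E_*$ on $\partial\mathcal O$, the angles stay in a compact subset of $\mathcal O$ determined by $S_0$. On this subset $E$ is positive definite. Both $\sigma^2(1-\iota h\sqrt\Lambda)E(t)$ and $S_m(t_k)$ are at most $S(0)$. Since $S$ is continuous and vanishes at the equilibrium, Lyapunov stability follows.

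### Step 6. Convergence

Below, $c$ and $K$ denote positive constants depending only on the parameters and on $S_0$. Call a signal *controlled* if its squared $L^2[s,\infty)$ norm is at most $KY(s)$ for every bidding instant $s$.

By (14), the signals $\omega,\beta,v,g$ are controlled. So are $p=\psi+Bg$ and $y$, and so is $u$ by (12).

Let $\theta$ be the orthogonal projection of $\delta-\bar\delta$ onto $\mathbf 1^\perp$. Since the graph is connected, $|\theta|$ is comparable to $|\eta-\bar\eta|$. On the compact set of Step 5 we have $\theta\cdot F\ge c|\theta|^2$ and $E\ge c(|\theta|^2+|\omega|^2)$. Hence

$$\frac d{dt}(\theta\cdot M\omega)=\dot\theta\cdot M\omega-\theta\cdot F+\theta\cdot(u-A\omega)\le-\tfrac c2|\theta|^2+K(|\omega|^2+|u|^2).$$

At bidding instants $t\ge s$ we have $|\theta\cdot M\omega|\le KS(t)\le KY(s)$. So $\theta$ is controlled, and then so are $\dot\omega$ and $w$.

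Thus $\theta$, $\omega$ and the linear interpolations of $p$ and $\beta$ lie in $L^2[0,\infty)$ together with their derivatives. They therefore tend to zero, which proves (a).

### Step 7. Exponential convergence

Suppose $\bar P_j$ lies strictly between its limits. By (a), the $j$th projection is eventually inactive. From then on

$$\ell=T_jv_j+\beta_j+\rho y+\sigma^2w_j ,$$

so $\ell$ is controlled for large $s$. Since $[\ell]=-y/\tau$ is also controlled, $\ell\to0$. Hence $f\to0$.

If $\bar b_i\ne\bar\lambda$, then $\bar P_i$ is an endpoint of its interval. Eventually $P_i$ moves toward that endpoint at a speed bounded below, until it arrives and stays there. So there is a time $t_*$ after which $R=0$ and the $j$th projection is inactive. When $\mathcal P=\mathbb R^n$, we can take $t_*=0$.

Put $J(t)=\int_t^\infty(|x|^2+|\dot x|^2)$. For bidding instants $s\ge\max(t_*,\Theta)$ we have $S(s)\le K|x(s)|^2$. The one-dimensional Sobolev inequality on $[s-\Theta,s]$ then gives

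$$J(s)\le KY(s)\le K'\big(J(s-\Theta)-J(s)\big).$$

Every closed interval of length $h$ in $[0,\infty)$ contains a bidding instant. Therefore

$$J(t+\Theta+h)\le\frac{K'}{1+K'}J(t)\quad\text{for }t\ge t_* .$$

Finally, $|x(t)|^2=-2\int_t^\infty x\cdot\dot x\le J(t)$. This proves (b). When $t_*=0$ we also have $J(0)\le KS(0)\le K''|x(0)|^2$, which proves (c). ∎

## 5. Proof of Theorem 1

On $[0,4T_0/q]$, consider the concave function

$$\varphi(\mu)=\sqrt{(4T_0\mu-q\mu^2)/r}-\mu .$$

For $d>0$, the inequality $\varphi(\mu)\ge d$ means $(r+q)\mu^2-(4T_0-2rd)\mu+rd^2\le0$. The discriminant shows that $\varphi$ has maximum $d_0$, attained at $\mu_0$. Hence $d^*=\varphi(\mu^*)$, where $\mu^*=\min(\mu_0,\varrho)$.

### Part 1

Let $d=\Delta+2H/\pi<d^*$. Choose $\mu\in(0,\mu^*)$ with $\varphi(\mu)>d$, so that

$$r(d+\mu)^2+q\mu^2<4T_0\mu .$$

As $h\to0$, we have $\hat r_i\to\sigma^2/a_i\le r$, $\hat q_i\to q_i\le q$, $\varepsilon_i\to0$ and $m_i\to T_i\mu\ge T_0\mu$. So (5) and (6) hold for all small $h$.

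### Part 2

Let $d'=\Delta+H/2>d^*$. We construct a slow oscillation that gains more energy from the delay than it loses to damping.

**Choice of weights.** Put

$$\alpha_1=\tfrac12q\mu^*,\qquad \alpha_2=\tfrac12r(d^*+\mu^*),\qquad \alpha_3=T_0-\alpha_1-\alpha_2 .$$

Differentiation gives $\varphi'(\mu^*)=\alpha_3/\alpha_2$. So $\alpha_3\ge0$, and $\alpha_3=0$ unless $\mu^*=\varrho$. In both cases $\varrho\alpha_3=\mu^*\alpha_3$, and

$$\frac{\alpha_1^2}q+\frac{\alpha_2^2}r+\varrho\alpha_3-d^*\alpha_2=T_0\mu^*-\frac q4(\mu^*)^2-\frac r4(d^*+\mu^*)^2=0 .$$

Therefore

$$\Xi:=d'\alpha_2-\frac{\alpha_1^2}q-\frac{\alpha_2^2}r-\varrho\alpha_3>0 .$$

If $\alpha_3=0$, move a small amount from $\alpha_1$ to $\alpha_3$. Then all three weights are positive, their sum is $T_0$, and $\Xi>0$ still holds.

**The system.** For a small $\nu>0$, take identical buses with equal loads, equal quadratic costs with $C_i''=q$, and

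$$T_i=T_0,\quad a_i=\frac{\sigma^2}r,\quad B_i=\frac1{\nu^2\alpha_1},\quad M_i=\frac{\sigma^2}{\nu^2\alpha_2},\quad \tau=\frac n{\nu^2\alpha_3},\quad \rho=\frac\varrho\tau .$$

This system lies in $\mathcal C$. The states in which all buses agree form an invariant subspace. On it $\eta=0$, so the dynamics are exactly linear.

Use the scalar coordinates $X=(p,X_1,X_2,X_3)=(p,\beta/\nu,\sigma^2\omega/\nu,-\ell/\nu)$. In the limit $N\to\infty$ the equations are

$$\begin{aligned}
T_0\dot p&=-\nu(X_1+X_2+X_3+\nu\varrho\alpha_3p),&\dot X_1&=\nu\alpha_1(p-\nu X_1/q),\\
\dot X_2&=\nu\alpha_2(u-\nu X_2/r),&\dot X_3&=\nu\alpha_3p .
\end{aligned}$$

Here $u(t)=p(c(t-\Delta))$, where $c(t)=H\lfloor t/H\rfloor$ and $p(t)=p(0)$ for $t<0$. Write this system as

$$\dot X(t)=\nu\big(\mathcal AX(t)+\mathcal BX(c(t-\Delta))\big),$$

where $\mathcal A$ is affine in $\nu$ and $\mathcal B$ carries the single term $\alpha_2u$.

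**An unstable mode.** By variation of constants, the recurrence for the samples $X(lH)$ has the solution $e^{\nu\zeta Hl}X^0$ exactly when $Z(\nu,\zeta)X^0=0$, where

$$Z=\frac{e^{\nu\zeta H}I-e^{\nu H\mathcal A}}{\nu H}-\frac1H\int_0^He^{\nu(H-t)\mathcal A}\,\mathcal B\,e^{\nu\zeta c(t-\Delta)}\,dt .$$

This matrix is analytic in $(\nu,\zeta)$, including at $\nu=0$. The mean of $c(t-\Delta)$ over $[0,H]$ is $-\Delta$. Hence

$$Z=\zeta I-\mathcal A-\mathcal B+\tfrac{\nu H}2(\zeta^2I-\mathcal A^2-\mathcal A\mathcal B)+\nu\zeta\Delta\mathcal B+O(\nu^2),$$

and so

$$\big(I-\tfrac{\nu H}2(\zeta I+\mathcal A)\big)Z=\zeta I-\mathcal A-(1-\nu\zeta d')\mathcal B+O(\nu^2).$$

For $\zeta$ near $\mathrm i=\sqrt{-1}$, eliminate $X_1,X_2,X_3$. The equation $\det Z=0$ becomes

$$T_0\zeta+\nu\varrho\alpha_3+\frac{\alpha_1}{\zeta+\nu\alpha_1/q}+\frac{\alpha_2(1-\nu\zeta d')}{\zeta+\nu\alpha_2/r}+\frac{\alpha_3}\zeta=O(\nu^2).$$

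At $\nu=0$ this reads $T_0(\zeta+1/\zeta)=0$, which has the simple root $\mathrm i$. The implicit function theorem gives a root

$$\zeta=\mathrm i+\frac{\Xi}{2T_0}\nu+O(\nu^2).$$

Its real part is positive for small $\nu$.

**Finite bidding steps.** The period map acts linearly on $X(lH)$ together with the $I_0=\lceil\Delta/H\rceil$ previous samples of $p$. We have shown that it has an eigenvalue near $1$ of modulus greater than $1$. Fix a small $\nu$. Euler's method converges on $[0,H]$, so for either measurement the period map with step $H/N$ converges to this one. The eigenvalue therefore persists for all large $N$.

It remains to check that admissible initial data, whose past samples all equal $p(0)$, excite this mode. Let $(\xi,\xi_1,\dots,\xi_{I_0})$ be a left eigenvector, with $\xi\in\mathbb C^4$ and eigenvalue $\vartheta$. Past samples enter $X((l+1)H)$ with coefficients $O(\nu)$. So $\vartheta\xi_j=\xi_{j+1}+O(\nu)|\xi|$, with $\xi_{I_0+1}=0$. This gives $\xi_j=O(\nu)|\xi|$, and in particular $\xi\neq0$.

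The eigenvector pairs with the initial datum $X(0)=\bar\xi$ to give $|\xi|^2(1+O(\nu))\ne0$. Hence the real or the imaginary part of this datum produces an unbounded solution. By linearity, so does every nonzero multiple of it. ∎

## 6. Comparison with the bounds of [1]

The statement and the proof of [1, Thm. V.1] assign $\bar\xi$ and $\bar\zeta$ to bidding and clearing in opposite ways, so we bound both.

Individual entries and rows of the relevant Jacobians give

$$L_W\ge M_i,\qquad L_h\ge1/M_i,\qquad L_g\ge\max\big(\sigma^2/T_i,\ 1/T_i,\ \sqrt n/\tau\big).$$

Thus $L_WL_h\ge1$. Using $\log(1+x)\le x$ in (4) gives $\bar\xi,\bar\zeta<\alpha/L_g$.

The constant $\alpha$ satisfies $\dot W_\epsilon\le-\alpha|x|^2$ along the continuous-time flow of [1]. Evaluate this at a unit perturbation of $\omega_i$ alone, and then of $b_i$ alone. The energy part of $W_\epsilon$ contributes $-a_i$ and $-1/(\sigma^2q_i)$ respectively, and its cross terms contribute nonnegative amounts. So $\alpha\le a_i$ and $\alpha\le1/(\sigma^2q_i)$ for every $i$.

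With $r=\max_i\sigma^2/a_i$, $q=\max_iq_i$ and $T_0=\min_iT_i$, it follows that

$$\max(\bar\xi,\bar\zeta)<\min\Big(\frac{T_0}r,\ \frac{T_0}{\sqrt{rq}},\ \frac\tau{\sqrt n\,\sigma^2q}\Big). \tag{15}$$

Now $r+\sqrt{r(r+q)}\le(1+\sqrt2)\max(r,\sqrt{rq})$ and $\pi>1+\sqrt2$. So the clearing bound $\frac\pi2d^*$ exceeds both bounds of [1] for every system with $\rho\tau\ge\mu_0$.

The IEEE 14-bus example of [1] has $a_i\ge1.5$, $\sigma=17$, $T_i=13.5$, $\max_iq_i=1500$ and $\tau=4\cdot10^{-4}$. Its text lists both $\rho=900$ and $\rho=3$. For sufficiently fast bidding, the certified clearing intervals are as follows.

| | Bounds of [1], by (15) | Theorem 1 |
|---|---|---|
| $\rho=900$ | below $2.5\cdot10^{-10}$ s | 55 ms |
| $\rho=3$ | below $2.5\cdot10^{-10}$ s | 26 ms |

For a fully explicit instance, take $\rho=900$, averaged measurement, no latency, $H=50$ ms, $h=0.05$ ms and $\mu=0.011$. Then (5) holds, since $q_iB_i\ge0.011$ in that example. The left side of (6) is below $0.546$ and the right side is above $0.564$.

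## 7. Extensions and limitations

**Linear power flow.** If $\sin$ is replaced by the identity, the proof of Theorem 2 holds with $\mathcal O$ the whole space and $E_*=\infty$. Convergence is then global.

**Nodal prices and flow limits.** Append to $P$ scheduled line flows $\pi_e$, each with its own interval and gain $T_e>0$. Replace the scalar imbalance by the vector $y=P-P_d-D\pi$, and let $\lambda$ be a vector of nodal prices. With $\mathcal H=[\,I\ \ {-D}\,]$, update $(P,\pi)$ by the projected step in the direction

$$T^{-1}\big(\mathcal H^T(\lambda-\rho y)-(b+\sigma^2w,\,0)\big).$$

Take the equilibrium from a primal-dual optimum of the dispatch problem with these constraints. Set $\kappa=\lambda_{\max}(\mathcal HT^{-1}\mathcal H^T)$, and use $(\bar b,0)-\mathcal H^T\bar\lambda$ in the definition of $R$.

Then (8) and (9) hold for the enlarged vector, with $\mathcal Hz$ in place of $\mathbf 1\cdot z$. Each new coordinate only adds the nonpositive term $-m_ev_e^2$ to the right side of (11). So stability and Theorem 2(a) hold under (5) and (6). On a tree, the limiting physical flows equal the optimal scheduled flows and hence respect the limits.

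**Limitations.**

- The threshold $d^*$ is a worst case over $\mathcal C$, and a particular network may tolerate more. The simulation in [1] remains stable up to about $H=160$ ms.
- The factor $4/\pi$ for clearing without latency remains open.
- The restrictions on $h$ are not claimed to be optimal. They do not cover the 2 ms bidding step simulated in [1].
- When upper generation limits or flow limits bind, we claim optimal dispatch but not the Nash property of $\bar b$.

## References

1. T. Stegink, A. Cherukuri, C. De Persis, A. van der Schaft, J. Cortés, *Hybrid interconnection of iterative bidding and power network dynamics for frequency regulation and optimal dispatch*, arXiv:1803.04216.
2. T. Stegink, A. Cherukuri, C. De Persis, A. van der Schaft, J. Cortés, *Frequency-driven market mechanisms for optimal dispatch in power networks*, arXiv:1801.00137.
3. P. You, Y. Jiang, E. Yeung, D. Gayme, E. Mallada, *On the stability, economic efficiency and incentive compatibility of electricity market dynamics*, preprint, 2021.
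4. X. Liu, V. Dvorkin, *Online electricity pricing from frequency measurements*, arXiv:2604.09931.
5. J. Schiffer, F. Dörfler, E. Fridman, *Robustness of distributed averaging control in power systems: time delays & dynamic communication topology*, Automatica 80 (2017), 261–271.
6. M. Li, J. Watson, I. Lestas, *Distributed optimal secondary frequency control in power networks with delay independent stability*, arXiv:2208.09687.
7. J. Nutaro, V. Protopopescu, *The impact of market clearing time and price signal delay on the stability of electric power markets*, IEEE Trans. Power Systems 24 (2009).
8. L. Mirkin, *Some remarks on the use of time-varying delay to model sample-and-hold circuits*, IEEE Trans. Automatic Control 52 (2007).
9. K. Liu, E. Fridman, *Wirtinger's inequality and Lyapunov-based sampled-data stabilization*, Automatica 48 (2012).
10. T. L. Vu, K. Turitsyn, *Lyapunov functions family approach to transient stability assessment*, IEEE Trans. Power Systems 31 (2016).
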